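\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}\;}

\title{\textbf{Vertex Cover Explains Why Bribery Gets Harder\\ in Structured Approval Elections}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit bribery in multiwinner approval elections that must keep the candidate interval or the voter interval property. Kusek, Bredereck, Faliszewski, Kaczmarczyk, and Knop found three variants of constructive bribery that are easy in unrestricted elections but $\np$-complete in structured ones. We give simpler proofs of all three results, each by a direct reduction from \textsc{Vertex Cover} on arbitrary graphs. For candidate intervals, the whole election consists of one voter per edge when approvals are deleted, and of three voters per edge when they are swapped. For voter intervals, hardness holds already with a single winner, one approval per voter, and zero budget.
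\end{abstract}

\section{Introduction}

We consider the problem of getting a given candidate into a committee elected by approval voting, by paying for changes to individual approvals. Bribery in elections was introduced by \citet{FHH09}, and this variant of it by \citet{FST17}. Our elections come from the two domains of \citet{EL15}: the \emph{candidate interval} (CI) domain, where the ballots are intervals of candidates, and the \emph{voter interval} (VI) domain, where the candidates' supporters are intervals of voters. The briber is not allowed to leave the domain.

Structure of this kind often makes bribery easier \citep{BBHH15}, although \citet{ML16} found exceptions among weighted ordinal elections. The main result of \citet{KBFKK22}, the one announced in their title, is that such \emph{complexity reversals} occur even under plain approval voting. For constructive bribery it has three parts: Priced deleting is $\np$-complete for CI elections, swapping at unit prices is $\np$-complete for CI elections, and priced swapping is $\np$-complete for single-winner VI elections. Without the domain restriction, all three problems are in~$\p$ \citep{FST17,Fal08}.

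We show that the three parts have a common explanation. The interval constraint lets us build an approval that the briber can place with either of two candidates, but cannot get rid of.

\begin{example}\label{ex:surplus}
Take candidates $0,\ldots,6$, in this order, and ballots $\{0,1,2\}$, $\{2,3\}$, and $\{4,5,6\}$. Everyone has one approval, except that candidate~$2$ has a second, surplus one. A single swap turns the middle ballot into $\{3,4\}$ and hands the surplus to candidate~$4$. No single swap that keeps the ballots intervals leaves both $2$ and $4$ without a surplus.
\end{example}

Given a graph, we create one surplus approval for each edge, which has to end up with one of its endpoints. Gathering all these approvals on few candidates is then the same as finding a small vertex cover.

\myparagraph{Our Contribution.}
We prove all three parts at full strength, including the variant where the preferred candidate must be in every winning committee (Appendix~\ref{app:models}). The only outside fact that we use is the $\np$-completeness of \textsc{Vertex Cover}. As far as we know, the only earlier proofs are those of \citet{KBFKK22}. They start from problems with a regularity condition and depend on that condition to make the budget match the score differences exactly. Ours need less (see also Table~\ref{tab:comparison}):
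\begin{enumerate}
\item For deleting, we give the preferred candidate no approvals. The committee size alone then limits both the length of the ballots and the size of the cover. This removes the unbribable voters, the infinite prices, and the system of inequalities of the earlier proof.
\item For swapping in CI elections, each edge contributes three ballots that cover the axis evenly, as in Example~\ref{ex:surplus}. This replaces four groups of voters with tuned multiplicities, and we never count how the budget is spent.
\item For swapping in VI elections, the budget is zero, so the earlier argument about the average cost of a swap disappears. The result is also stronger, as it holds for ballots of size one and rules out approximation.
\end{enumerate}
We do not revisit the algorithms of \citet{KBFKK22} or their results on destructive bribery.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l}
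\toprule
 & \citet{KBFKK22} & This paper (from \textsc{Vertex Cover})\\
\midrule
Deleting, CI & Thm.~4, from restricted exact cover & Thm.~\ref{thm:del}\\
(any prices) & two groups of voters, prices $0,1,\infty$ & one voter per edge, prices $0,1$\\
\midrule
Swapping, CI & Thm.~7, from cubic independent set & Thm.~\ref{thm:swap-ci}\\
(unit prices) & four groups of voters, tight budget & three voters per edge\\
\midrule
Swapping, VI & Thm.~8, from restricted exact cover & Thm.~\ref{thm:swap-vi}\\
(any prices, one winner) & tight budget, prices $0,1,\infty$ & zero budget, prices $0,1$\\
\bottomrule
\end{tabular}
\caption{The earlier reductions and the new ones.}
\label{tab:comparison}
\end{table}

\myparagraph{Origins of the Ideas.}
We keep several devices of \citet{KBFKK22}. Charging only for the two extreme approvals of a ballot, with one unit of budget per ballot, comes from their Theorem~4. Spacing the vertices further apart than the budget, and representing an edge by a ballot that slides by one position, comes from their Theorem~7. (Edge voters along an axis appear already in the work of \citet{SFE17} on single-peaked elections.) Using prices to say where a candidate's excess approvals may go comes from their Theorem~8. Further, a VI election with ballots of size one is a convex coloring of a path in the sense of \citet{MS08}, and cutting a line into blocks by immovable separators is a common tool in hardness proofs for contiguous allocation; see, e.g., the work of \citet{GHS20}.

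\section{Preliminaries}

For integers $a\le b$, let $[a,b]=\{a,a+1,\ldots,b\}$, and let $[n]=[1,n]$.

\myparagraph{Approval Elections.}
An election has a set of candidates and a collection of voters. Each voter casts a \emph{ballot}, which is the set of candidates that he or she approves. The \emph{score} of a candidate is the number of ballots that contain this candidate. For a committee size~$k$, the winning committees under the AV rule are the $k$-element sets of candidates with the largest total score. We say that $c$ \emph{beats} $p$ if the score of $c$ is strictly higher than that of~$p$. Thus $p$ is in some winning committee if and only if at most $k-1$ candidates beat~$p$.

\myparagraph{Structured Elections.}
A CI election comes with an order of the candidates, the \emph{axis}, in which every ballot is an interval. A VI election comes with an order of the voters in which the supporters of every candidate form an interval. Intervals may be empty.

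\myparagraph{Bribery Problems.}
We follow the definitions and the naming of \citet{KBFKK22}. An instance consists of a CI or VI election with its order, a committee size~$k$, a preferred candidate~$p$, and a budget~$B$. A \textsc{DelApprovals} operation takes one candidate out of one ballot. A \textsc{SwapApprovals} operation takes one candidate out of a ballot and puts in one that was not there. Each operation costs~$1$, unless the name of the problem includes a dollar sign. In that case the instance lists a nonnegative price for each operation, which may depend on the voter and on the candidates involved.

A bribery is \emph{successful} if it costs at most $B$, the resulting election is CI (respectively, VI) for the given order, and $p$ is in one of its winning committees. The question is whether a successful bribery exists. All these problems are in $\np$, as one can guess the operations and check the outcome, so our proofs deal with hardness only.

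\myparagraph{Computational Problems.}
We reduce from the following $\np$-complete problem \citep{Kar72}.

\begin{definition}
An instance of \textsc{Vertex Cover} consists of a simple graph $G$, with vertex set $[n]$ and $m\ge1$ edges, and an integer $h\in[n]$. The question is whether $G$ has a vertex cover (a set of vertices that meets every edge) of size at most~$h$.
\end{definition}

The symbols $G$, $n$, $m$, and $h$ keep this meaning throughout. All our constructions clearly take polynomial time.

\section{Deleting Approvals}

If nobody approves $p$, then every candidate with an approval beats~$p$. So a successful bribery leaves few approved candidates and, in particular, no long ballots. A long ballot therefore has to choose which of its two ends to keep.

\begin{theorem}\label{thm:del}
\textsc{AV-\$DelApprovals-CI-Bribery} is $\np$-complete, even if every price is $0$ or~$1$.
\end{theorem}

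\begin{proof}
Given $(G,h)$, let the candidates be $0,1,\ldots,nh$, in this order. Let $p=0$, and represent vertex~$i$ by the candidate $x_i=i\cdot h$. For each edge $\{i,j\}$ with $i<j$ there is one voter, with ballot $[x_i,x_j]$. Deleting $x_i$ or $x_j$ from this ballot costs~$1$, and deleting anyone else is free. We set $k=h+1$ and $B=m$. As $p$ has score~$0$, it is in a winning committee exactly if at most $h$ candidates have approvals.

Suppose that $S$ is a vertex cover with $|S|\le h$. We shrink each ballot to just one of its two ends, choosing an end that represents a member of~$S$. This costs $1$ per voter and leaves at most $h$ candidates with approvals.

Conversely, consider a successful bribery. No ballot keeps both of its ends, because it would then keep all of its at least $h+1$ candidates. So each of the $m$ voters costs at least~$1$ and, since $B=m$, none of them loses both ends. Hence the vertices $i$ for which $x_i$ still has an approval form a vertex cover, and there are at most $h$ of them.
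\end{proof}

\section{Swapping Approvals}

Swaps do not change the number of approvals, so a surplus can only be moved around. We first treat CI elections, where the geometry of the axis restricts its movement, and then VI ones, where we use prices.

\subsection{Candidate Interval Elections}

We take one stretched copy of Example~\ref{ex:surplus} for each edge. The two outer ballots touch the ends of the axis, so they cannot make room for the middle one.

\begin{theorem}\label{thm:swap-ci}
\textsc{AV-SwapApprovals-CI-Bribery}, where all swaps have unit price, is $\np$-complete.
\end{theorem}

\begin{proof}
Given $(G,h)$, let $t=m+1$ and $x_i=i\cdot t$. The candidates are $0,1,\ldots,x_{n+1}$, in this order. We let $p=0$ and call $x_1,\ldots,x_n$ the \emph{vertex candidates}. For each edge $\{i,j\}$ with $i<j$ there are three voters, with ballots
\[
 L=[0,x_i],\qquad M=[x_i,x_j-1],\qquad R=[x_j,x_{n+1}].
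\]
Together, they approve $x_i$ twice and everyone else once. We set $k=h+1$ and $B=m$.

Suppose that $S$ is a vertex cover with $|S|\le h$. For each edge $\{i,j\}$ with $i<j$ and $i\notin S$, we swap $x_i$ for $x_j$ in its ballot~$M$. This ballot becomes $[x_i+1,x_j]$, so the candidate approved twice is now~$x_j$, where $j\in S$. After these at most $m$ swaps, everyone outside $\{x_i: i\in S\}$, including~$p$, has score exactly~$m$. So at most $h$ candidates beat~$p$.

Conversely, consider a successful bribery. Swaps preserve the size of a ballot, so each final ballot is a shift of the original one. Each ballot has at least $t$ members, so shifting it by $t$ or more positions would take at least $t>B$ swaps. Thus all the shifts are by fewer than $t$ positions. After the bribery, the ballots of an edge $\{i,j\}$, $i<j$, therefore satisfy the following:
\begin{enumerate}
\item $L$ contains $x_1,\ldots,x_i$, because it could not move left.
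\item $R$ contains $x_j,\ldots,x_n$, because it could not move right.
\item $M$ contains $x_{i+1},\ldots,x_j$ if it moved right, and $x_i,\ldots,x_{j-1}$ otherwise.
\item Neither $M$ nor $R$ contains $p$, because both began at least $t$ positions away from it.
\end{enumerate}
So these three ballots approve $p$ at most once, every vertex candidate at least once, and one of $x_i,x_j$ at least twice. Summing over the edges, $p$ has score at most~$m$, while each edge has an endpoint whose candidate has score at least $m+1$. Hence the vertices whose candidates beat $p$ form a vertex cover, and there are at most $k-1=h$ of them.
\end{proof}

\begin{remark}
\citet[Remark~1]{KBFKK22} also consider a second reading of unit prices, where a shift by $d$ positions costs $d$ regardless of the size of the ballot. Our proof covers it too. We only used that a shift by one position costs~$1$ and that a shift by $t$ or more positions exceeds the budget.
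\end{remark}

\subsection{Voter Interval Elections}

Now each edge starts with two excess approvals, one at each endpoint. The edge has its own candidate, who can absorb either of them but, due to the VI property, not both. With a single winner the remaining approval cannot stay where it is, so we add $h$ candidates, each able to collect the approvals left at one vertex.

\begin{theorem}\label{thm:swap-vi}
\textsc{AV-\$SwapApprovals-VI-Bribery} is $\np$-complete, even if $k=1$, $B=0$, every price is $0$ or~$1$, and every voter approves exactly one candidate.
\end{theorem}

\begin{proof}
Given $(G,h)$, the candidates are $p$, vertex candidates $c_1,\ldots,c_n$, the edges of~$G$, and $h$ \emph{collectors}. The voters come in consecutive blocks, ordered as
\[
 F_0\;\; I_1\;F_1\;\; I_2\;F_2\;\cdots\; I_n\;F_n .
\]
Each block $F_i$ has $n$ voters, and each block $I_i$ has one voter $v(i,e)$ for every edge $e$ incident to~$i$. The voters in $F_0$ approve only~$p$ and, for $i\in[n]$, those in $I_i\cup F_i$ approve only~$c_i$. This election is VI. Voter $v(i,e)$ can swap $c_i$ for $e$ or for any collector for free, and all other swaps cost~$1$. We set $k=1$ and $B=0$.

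Suppose that $S$ is a vertex cover with $|S|\le h$. We assign a different collector to each $i\in S$ and move all the approvals of $I_i$ to this collector. For $i\notin S$, each voter $v(i,e)$ moves his or her approval to~$e$. Now each edge has at most one supporter, because at most one of its endpoints is outside~$S$. The supporters of every other candidate, if any, form a single block. So the election is VI and no score exceeds~$n$, the score of~$p$.

Conversely, consider a successful bribery. The blocks $F_0,\ldots,F_n$ do not change and $p$ keeps score~$n$. Since $c_i$ gets $n$ approvals from~$F_i$, every voter $v(i,e)$ must have switched to $e$ or to a collector. The blocks $I_1,\ldots,I_n$ are separated by unchanged voters so, by the VI property, no edge and no collector has supporters in two of them. Thus the set
\[
 S=\{i\in[n] : \text{some voter in $I_i$ approves a collector}\}
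\]
has at most $h$ members. For each edge $e=\{i,j\}$, the voters $v(i,e)$ and $v(j,e)$ do not both approve~$e$, so one of them approves a collector. Hence $S$ is a vertex cover.
\end{proof}

In particular, it is $\np$-hard to tell whether the cheapest way of making $p$ win is free. So, unless $\p=\np$, no polynomial-time algorithm approximates this cost within any factor.

\section{Summary}

We have derived the three constructive complexity reversals of \citet{KBFKK22} from one observation: The interval constraint can force each edge of a graph to leave an approval with one of its endpoints. The proofs of Theorems~\ref{thm:del} and~\ref{thm:swap-vi} use free operations, so they do not settle the two unit-price cases left open in that paper, namely deleting in CI elections and swapping in VI ones.

\appendix
\section{Membership in All Winning Committees}\label{app:models}

The three theorems remain true if $p$ has to be in every winning committee, that is, if at most $k-1$ other candidates may tie with or beat~$p$. In each construction we add one voter who approves only~$p$ and whose operations all cost~$1$. In the VI case this voter goes first in the order.

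The briberies that we built from vertex covers still give structured elections, and now $p$ has one more point. So the candidates that tie with or beat $p$ are exactly those that beat $p$ before, and there are at most $k-1$ of them.

Conversely, take a bribery that solves the new instance and discard the added voter. The election stays CI or VI, the cost does not grow, $p$ loses at most one point, and nobody gains any. So every candidate that now beats $p$ had at least the score of $p$ before the voter was discarded. There are at most $k-1$ such candidates, so we obtain a successful bribery for the original instance and, hence, a vertex cover of size at most~$h$.

\end{document}
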